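\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mod}{{\rm Mod}\mbox{-}}
\newcommand{\fmod}{{\rm mod}\mbox{-}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\im}{{\rm im}\,}
\newcommand{\rad}{{\rm rad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Representation embeddings, inverse interpretations and finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gregory and Prest conjectured that every representation embedding between module categories of finite-dimensional algebras can be undone by an interpretation functor. Over an algebraically closed field we determine exactly when this is so.

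The conjecture holds for all embeddings with domain $\Mod S$ if and only if $S$ has finite representation type. For every other $S$ it fails even if we ask only that finite-dimensional modules be recovered up to isomorphism.

If $S$ is wild, or is representation-infinite and the characteristic is $0$, then some representation embedding splits a generic module into two isomorphic summands. An embedding can also identify generic modules which are not elementarily equivalent, and no algorithm recognises representation embeddings.

In the positive direction, we show that an embedding has a functorial inverse exactly when it is controlled by an ideal. In particular every controlled embedding has one, with no finiteness condition on the control class.\footnote{MSC-class: 16G60 (primary); 03C60, 03D35, 16D90, 16G20 (secondary)}
\end{abstract}

\section{Introduction}\label{intro}

Let $S$ and $R$ be finite-dimensional algebras over an algebraically closed field $k$. A {\bf representation embedding} is an exact functor $F=-\otimes_SB:\Mod S\to\Mod R$, with $B$ finite-dimensional, whose restriction to the category $\fmod S$ of finite-dimensional modules preserves indecomposability and reflects isomorphism. These are the functors by which classification problems are compared. The definition guarantees that $FM$ determines a finite-dimensional module $M$, but it gives no procedure for recovering $M$.

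Model theory suggests what such a procedure should be. A {\bf definable subcategory} $\mathcal D$ of $\Mod R$ is one closed under products, direct limits and pure submodules. An {\bf interpretation functor} $I:\mathcal D\to\Mod S$ is one which commutes with products and direct limits. Equivalently, $IN$ is defined inside $N$, uniformly, by pp formulas \cite[Chpt.~25]{PreMAMS}. Gregory and Prest \cite{GP} conjectured that every representation embedding has an inverse interpretation functor from its image, and they proved this for finitely controlled embeddings \cite[4.3]{GP}. For a general embedding the closest known statement is that of Nagase \cite[Proposition 2.3]{Nag}: each $M\in\fmod S$ is a direct summand of $\Hom_R(B,FM)$.

The word ``inverse'' can be read in several ways, so we treat the two extremes.

\begin{definition}
Let $F:\Mod S\to\Mod R$ be a representation embedding and let $I:\mathcal D\to\Mod S$ be an interpretation functor, where $\mathcal D$ is a definable subcategory containing the image of $F$. We call $I$ an {\bf inverse} of $F$ if $IF$ is isomorphic to the identity functor. We call $I$ a {\bf weak inverse} if $IFM\cong M$ for each $M\in\fmod S$, with no naturality required.
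\end{definition}

Our main theorem settles the conjecture for every algebra $S$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $S$ has finite representation type.
\item[\rm(b)] For every representation embedding $F:\Mod S\to\Mod R$ there is an interpretation functor $I:\Mod R\to\Mod S$ with $IFM\cong M$ for all $S$-modules $M$.
\item[\rm(c)] Every representation embedding with domain $\Mod S$ has a weak inverse.
\end{enumerate}
If $S$ has infinite representation type then, for every wild algebra $R$, some representation embedding $\Mod S\to\Mod R$ has no weak inverse.
\end{theorem}

In most cases the failure is visible on a single module. A module is {\bf endofinite} if it has finite length over its endomorphism ring. It is {\bf generic} if it is also indecomposable and infinite-dimensional.

\begin{theorem}\label{generic}
Suppose that $S$ is wild, or that $S$ has infinite representation type and ${\rm char}\,k=0$. For every wild algebra $R$ there are a representation embedding $F:\Mod S\to\Mod R$ with no weak inverse, and a generic $S$-module $G$, such that $FG\cong X\oplus X$ for some $X\neq0$.
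\end{theorem}

Prest \cite{PreRepn} showed that functors which are embeddings on \emph{all} modules induce embeddings of Ziegler spectra. By \ref{generic}, an embedding on finite-dimensional modules need not even take points of the spectrum to points. It can also identify generic modules which are not elementarily equivalent (\ref{identify}), so allowing arbitrary first-order interpretations does not help.

For functorial inverses we have the following, which shows that a form of Han's notion of control \cite{Han} is necessary as well as sufficient.

\begin{theorem}\label{natural}
A representation embedding $F$ has an inverse if and only if there is an ideal $\mathcal K$ of the full subcategory of $\fmod R$ on the modules $FM$, $M\in\fmod S$, such that
\begin{equation}\label{control}
\Hom_R(FM,FN)=F\Hom_S(M,N)\oplus\mathcal K(FM,FN)\qquad(M,N\in\fmod S).
\end{equation}
All representation embeddings with domain $\Mod S$ have inverses if and only if $S$ is semisimple.
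\end{theorem}

All the counterexamples come from one construction. We send $M$ to two unlabelled copies of $M$, tied together by an extension which depends naturally on $M$. If this extension splits on no nonzero finite-dimensional module, we get a representation embedding. If it splits on a generic module, the two copies come apart there, and a parity argument rules out a weak inverse. For wild algebras we find such extensions using a finitely presented algebra which maps to a division ring but has no nonzero finite-dimensional module. For tame algebras in characteristic $0$ we use the operator $z\,d/dz$. Tame algebras in arbitrary characteristic need a separate argument, which takes place in a tube.

These results are about recovering $M$ from $FM$. They do not decide whether $\Mod R$ interprets $\Mod S$ through a functor unrelated to $F$. In particular they neither prove nor contradict the conjecture that wild algebras have undecidable theories of modules \cite[p.~350]{PreBk}. Nor do we decide whether \ref{generic} holds for tame algebras in positive characteristic.

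Section \ref{seccoh} collects what we need about coherent functors. Section \ref{seccontr} contains the positive results, and the construction is in Section \ref{secdouble}. We apply it to wild algebras in Section \ref{secwild} and to tame algebras in Section \ref{sectame}.

Throughout, $k$ is algebraically closed, modules are right modules and functors are $k$-linear. (Over other fields the conjecture fails for a trivial reason: no interpretation functor produces a one-dimensional real vector space from a complex one.) We write $K_m$ for the path algebra of the quiver with two vertices and $m$ parallel arrows. If $R$ is wild then, for every $m$, there is a representation embedding $\Mod K_m\to\Mod R$; see \cite[\S XIX.1]{SiSk3}.

\section{Coherent functors and endofinite modules}\label{seccoh}

Background for this section is in \cite{PreNBK}. A functor $W$ from modules to vector spaces is {\bf coherent} if it commutes with products and direct limits. Equivalently, $W$ is given by a pp-pair $\phi/\psi$. Equivalently again, there is an exact sequence
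\begin{equation}\label{res}
0\to(Z,-)\to(Y,-)\to(X,-)\to W\to0
\end{equation}
with $X,Y,Z$ finitely presented. Coherent functors form an abelian category and commute with direct sums. An interpretation functor on $\mathcal D$, followed by a coherent functor, is the restriction to $\mathcal D$ of a coherent functor.

To say that a given pp formula defines a function, or an injective function, between given pp-pairs on $M$ is to say that finitely many pp-pairs are closed on $M$. The same holds for the statement that given formulas define an action of a finitely presented algebra on $\phi(M)/\psi(M)$; see the proof of \cite[3.6]{GP}. Taking a direct sum, we can write any finite conjunction of such conditions as $V(M)=0$ for one coherent functor $V$.

If $X\in\fmod S$ is indecomposable then the simple functor $T_X=(X,-)/\rad(X,-)$ is finitely presented, because there is a left almost split map starting at $X$. We regard $T_X$ as a coherent functor. For $M\in\fmod S$, the dimension of $T_X(M)$ is the multiplicity of $X$ as a summand of $M$.

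\begin{lemma}\label{filter}
Let $X\in\fmod S$ be indecomposable. There is a coherent functor $V$ such that $\dim V(M)=\dim M$ for all $M\in\fmod S$, and such that $V(g)=0$ whenever $g\in\End(M)$ factors through $X$ and $X$ is not a summand of $M$.
\end{lemma}
\begin{proof}
Every coherent functor $U$ has a finite filtration by coherent subfunctors in which each factor either is $T_X$ or vanishes on $X$. To see this, use induction on $\dim U(X)$. A nonzero element of $U(X)$ gives a map $(X,-)\to U$. Let $U'$ be its image and let $U''$ be the image of $\rad(X,-)$. Then $U'/U''\cong T_X$ by Nakayama's lemma, and the induction hypothesis applies to $U''$ and $U/U'$. Now take $U$ to be the forgetful functor and $V$ to be the direct sum of the factors.
\end{proof}

An endofinite module $G$ is pure-injective and is a direct sum of indecomposable endofinite modules with local endomorphism rings \cite{CBendo}, \cite[\S4.4]{PreNBK}. Moreover \emph{every $\End(G)$-submodule of $G^n$ is pp-definable}. Indeed, there is a least pp-definable subgroup containing a given tuple $\overline a$, and by pure-injectivity it equals $\End(G)\overline a$; every submodule is a finite sum of these. Applying this to graphs, we see that every $\End(G)$-linear map between subquotients of powers of $G$ is pp-definable.

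For a coherent functor $W$ we write $\ell_G(W)$ for the length of $W(G)$ over $\End(G)$.

\begin{lemma}\label{lengths}
Suppose that the coherent functors $W_1,W_2$ satisfy $\dim W_1(M)=\dim W_2(M)$ for all $M\in\fmod S$. Then $\ell_G(W_1)=\ell_G(W_2)$ for every endofinite $S$-module $G$.
\end{lemma}
\begin{proof}
Choose a sequence (\ref{res}) for each $W_i$, with modules $X_i,Y_i,Z_i$. Put $P=X_1\oplus Z_1\oplus Y_2$ and $Q=X_2\oplus Z_2\oplus Y_1$. Then $\dim(P,M)=\dim(Q,M)$ for all $M\in\fmod S$, so $P\cong Q$ by a theorem of Auslander (see \cite{BonAus}). Evaluate the two sequences at $G$ and compare lengths.
\end{proof}

\begin{lemma}\label{detect}
Let $G$ be an indecomposable endofinite module and let $\phi/\psi$ be a pp-pair which is open on $G$. There is a coherent functor $V$ with $V(G)=0$ such that $\phi/\psi$ is open on every nonzero module $M$ with $V(M)=0$.
\end{lemma}
\begin{proof}
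Choose pp formulas $\chi_0\le\dots\le\chi_d$, running from $v=0$ to $v=v$, which define a composition series of $G$ over $\End(G)$. This ring is local, so each factor $\chi_j(G)/\chi_{j-1}(G)$ embeds in $\phi(G)/\psi(G)$. These embeddings are defined by pp formulas. Let $V(M)=0$ express that the same formulas define injections from each $\chi_j(M)/\chi_{j-1}(M)$ to $\phi(M)/\psi(M)$.
\end{proof}

\section{Controlled embeddings}\label{seccontr}

We begin with the first assertion of \ref{natural}. The interpretation functor has the same shape as that in \cite[4.3]{GP}. The new observation is that the finite generation assumed there is automatic on the image of $F$.

\begin{proposition}\label{criterion}
A representation embedding $F:\Mod S\to\Mod R$ has an inverse if and only if (\ref{control}) holds for some ideal $\mathcal K$. In that case there is an inverse defined on all of $\Mod R$.
\end{proposition}
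\begin{proof}
If $I$ is an inverse, take $\mathcal K$ to consist of the morphisms killed by $I$.

Conversely, suppose that (\ref{control}) holds and put $B=FS$. The functor $\Hom_R(B,F-)$ is coherent, and on $\fmod S$ it has $\mathcal K(B,F-)$ as a direct summand. So the latter functor is finitely generated. That is, there are $X\in\fmod S$ and $h\in\mathcal K(B,FX)$ such that every element of $\mathcal K(B,FM)$ has the form $F(f)h$ with $f:X\to M$.

For $Y\in\Mod R$, let $P(Y)\subseteq\Hom_R(B,Y)$ be the span of the composites $B\to FX\to Y$ whose first factor lies in $\mathcal K(B,FX)$. That space is finite-dimensional, so $P$ is a coherent subfunctor of $\Hom_R(B,-)$. Since $\mathcal K$ is an ideal, $P(Y)$ is an $S$-submodule. Hence $I=\Hom_R(B,-)/P$ is an interpretation functor $\Mod R\to\Mod S$.

For $M\in\fmod S$ we have $P(FM)\subseteq\mathcal K(B,FM)$ because $\mathcal K$ is an ideal, and equality holds by the choice of $h$. As $F$ is faithful, (\ref{control}) shows that the natural map $M=\Hom_S(S,M)\to IFM$ is an isomorphism. Taking direct limits, it is an isomorphism for every $M$.
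\end{proof}

An embedding controlled by a class $\mathcal C$ satisfies (\ref{control}) with $\mathcal K$ the ideal of maps which factor through $\mathcal C$. So we may drop the finiteness hypothesis from \cite[4.3]{GP}.

\begin{cor}
Every controlled representation embedding between module categories of finite-dimensional algebras has an inverse.
\end{cor}

\begin{proposition}\label{finite}
Let $F:\Mod S\to\Mod R$ be a representation embedding. If $S$ has finite representation type then there is an interpretation functor $I:\Mod R\to\Mod S$ with $IFM\cong M$ for all $M$. If $S$ is semisimple then $F$ has an inverse.
\end{proposition}
\begin{proof}
Let $X_1,\dots,X_r$ be the indecomposables in $\fmod S$. Every $S$-module is a direct sum of copies of these \cite{RT}. The modules $FX_i$ are indecomposable and pairwise non-isomorphic, so $I=\bigoplus_iT_{FX_i}(-)\otimes_kX_i$ is as required. If $S$ is semisimple then (\ref{control}) holds with $\mathcal K$ the radical, because $\End(FX_i)$ is local with residue field $k$.
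\end{proof}

\section{Doubling}\label{secdouble}

A matrix over $S$ defines a linear map $M^a\to M^b$, natural in $M$. We use the same letter for the matrix and for all these maps. A linear map between modules acts coordinatewise on tuples.

\begin{definition}
An {\bf extension datum} $\eps$ over $S$ consists of six matrices
\[\alpha_i:M^a\to M^b,\qquad\beta_i:M^c\to M^d,\qquad\gamma_i:M^c\to M^b\qquad(i=1,2).\]
Let $f:M\to N$ be a linear map between $S$-modules which commutes with the entries of these matrices. We say that $f$ is {\bf null} if there are $k$-linear maps $s:M^c\to N^a$ and $t:M^d\to N^b$ with
\[\gamma_if=t\beta_i-\alpha_is\qquad(i=1,2).\]
We say that $\eps$ {\bf splits on} $M$ if $1_M$ is null, and that $\eps$ is {\bf finitely non-split} if it splits on no nonzero finite-dimensional module.
\end{definition}

Thus $\eps$ assigns to each $M$ an extension of the Kronecker module $(\beta_1,\beta_2)$ by $(\alpha_1,\alpha_2)$, and ``splits'' has its usual meaning. The null maps form an ideal. In particular a map between finite direct sums is null exactly when its components are. We add data by forming block diagonal matrices, and a map is null for a sum of data exactly when it is null for each term.

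\begin{lemma}\label{snake}
For every coherent functor $V$ there is an extension datum for which a homomorphism $f$ is null if and only if $V(f)=0$.
\end{lemma}
\begin{proof}
We first write $V$ as $\ker\beta/(\ker\beta\cap\im\alpha)$ for two matrices $\alpha,\beta$; this description goes back to Adelman \cite{Adel}. Let $V$ be the cokernel of $(e,-)$, where $e:X\to Y$. Choose finite free presentations $p:P_1\to P_0$ of $X$ and $q:Q_1\to Q_0$ of $Y$, and lift $e$ to $e_0:P_0\to Q_0$. Define
\[(Q_0,M)\xrightarrow{\ \alpha\ }(P_0,M)\oplus(Q_1,M)\xrightarrow{\ \beta\ }(P_1,M)\oplus(Q_1,M)\]
by $\alpha(g)=(ge_0,gq)$ and $\beta(h,h')=(hp,h')$. Then $\ker\beta=(X,M)$, and its intersection with $\im\alpha$ is the image of $(Y,M)$.

Take $\alpha_1=\alpha$, $\beta_1=\beta$, $\gamma_1=1$ and $\alpha_2=\beta_2=\gamma_2=0$. By linear algebra, $f$ has the form $t\beta-\alpha s$ exactly when $f(\ker\beta)\subseteq\im\alpha$. This says that $V(f)=0$.
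\end{proof}

Fix a datum $\eps$. Let $L$ be an $S$-module and let $\theta$ be a linear endomorphism of $L$ which commutes with the entries of $\eps$. Let $\Phi(L,\theta)$ be the structure consisting of the $S$-module $L$, two vector spaces $W_1=L^a\oplus L^c$ and $W_2=L^b\oplus L^d$, the inclusions and projections
\[L^a\to W_1\to L^c,\qquad L^b\to W_2\to L^d,\]
and the two maps
\[\begin{pmatrix}\alpha_i&\gamma_i\theta\\0&\beta_i\end{pmatrix}:W_1\to W_2\qquad(i=1,2).\]
The splittings of $W_1$ and $W_2$ are \emph{not} part of the structure, and neither is $\theta$.

We regard $\Phi(L,\theta)$ as a $K_m$-module, for a suitable $m$ depending only on $S$ and $\eps$, in the usual way. Put $L\oplus W_1\oplus W_2$ at both vertices. Use one arrow for the identity map and three for the projections onto $L,W_1,W_2$. Use the remaining arrows for the actions on $L$ of a basis of $S$ and for the components of the maps listed above.

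A morphism $\Phi(L,\theta)\to\Phi(L',\theta')$ then consists of a homomorphism $g:L\to L'$ and maps on $W_1$, $W_2$ which commute with the structure. Compatibility with the inclusions and projections forces these maps to be $\left(\begin{smallmatrix}g&s\\0&g\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}g&t\\0&g\end{smallmatrix}\right)$ for some linear $s,t$. So the morphisms are the triples $(g,s,t)$ such that
\begin{equation}\label{morph}
\gamma_i(\theta'g-g\theta)=t\beta_i-\alpha_is\qquad(i=1,2),
\end{equation}
and they compose by the rule
\begin{equation}\label{comp}
(g',s',t')(g,s,t)=(g'g,\ g's+s'g,\ g't+t'g).
\end{equation}
Three consequences will be used. A homomorphism $g$ extends to a morphism exactly when $\theta'g-g\theta$ is null. The morphisms with $g=0$ form an ideal $\mathcal N$ with $\mathcal N^2=0$. A morphism is invertible if $g$ is.

Let $\sigma$ be an automorphism of $S$ which fixes the entries of $\eps$, and write $M^\sigma$ for the twist of $M$ by $\sigma$. We take $\sigma=1$ everywhere except in \ref{embed}, the first assertion of \ref{split}, and \ref{identify}, where it may be non-trivial. Define
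\[F_\eps M=\Phi(M\oplus M^\sigma,\ e_{12}),\qquad F_\eps(f)=(f\oplus f,0,0),\]
where the $e_{ij}$ are matrix units, so that $e_{12}(m_1,m_2)=(m_2,0)$. The functor $F_\eps:\Mod S\to\Mod K_m$ is exact, commutes with direct sums and preserves finite-dimensionality. By the Eilenberg--Watts theorem it is given by tensoring with a finite-dimensional bimodule.

\begin{proposition}\label{embed}
If $\eps$ is finitely non-split then $F_\eps$ is a representation embedding.
\end{proposition}
\begin{proof}
Let $(g,s,t):F_\eps M\to F_\eps N$ be a morphism and write $g=(g_{ij})$. We have
\[e_{12}g-ge_{12}=\begin{pmatrix}g_{21}&g_{22}-g_{11}\\0&-g_{21}\end{pmatrix}.\]
So, modulo null maps, $g$ is upper triangular with both diagonal entries equal to the homomorphism $g_{11}:M\to N$. In particular $(g,s,t)\mapsto g_{11}$ respects composition modulo null maps.

Let $M\in\fmod S$ be indecomposable. Since $1_M$ is not null, the null endomorphisms of $M$ form a proper ideal of the local ring $\End(M)$. Let $h=(g,s,t)$ be an idempotent endomorphism of $F_\eps M$. Then $g_{11}$ is congruent to $0$ or $1$ modulo null maps. Replacing $h$ by $1-h$ if necessary, suppose that $g_{11}$ is null. Then $g=g^2$ is null, so $\eps$ splits on the finite-dimensional summand $\im g$ of $M\oplus M^\sigma$. Hence $g=0$ and $h=h^2\in\mathcal N^2=0$. Thus $F_\eps M$ is indecomposable.

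Suppose that $M,N\in\fmod S$ are indecomposable and that $F_\eps M\cong F_\eps N$. We obtain homomorphisms $g_{11}:M\to N$ and $g'_{11}:N\to M$ with $1-g'_{11}g_{11}$ null. So $g'_{11}g_{11}$ is invertible and $M\cong N$. By the Krull--Schmidt theorem, $F_\eps$ reflects isomorphism on $\fmod S$.
\end{proof}

To change the target to an arbitrary wild algebra $R$, compose $F_\eps$ with a representation embedding $E:\Mod K_m\to\Mod R$. If $I:\mathcal D\to\Mod S$ is an inverse or weak inverse of $EF_\eps$, then $IE$, defined on the definable subcategory $E^{-1}\mathcal D$, is an inverse or weak inverse of $F_\eps$. So \emph{it is enough to prove our negative results for $F_\eps$}.

There are two obstructions to inverting $F_\eps$. The first is a matter of parity.

\begin{proposition}\label{split}
If $\eps$ splits on $G$ then $F_\eps G\cong\Phi(G,0)\oplus\Phi(G^\sigma,0)$.

Suppose also that $G$ is nonzero and endofinite, that $\sigma=1$ and that $\eps$ is finitely non-split. Then $F_\eps$ has no weak inverse.
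\end{proposition}
\begin{proof}
The map $e_{12}$ is null on $G\oplus G^\sigma$. By (\ref{morph}) there is therefore an isomorphism $\iota=(1,s,t)$ from $F_\eps G$ to $Y=\Phi(G\oplus G^\sigma,0)$. This proves the first assertion.

Now let $\sigma=1$, so that $Y=X\oplus X$ with $X=\Phi(G,0)$. We claim that $\ell_G(WF_\eps)$ is even for every coherent functor $W$ on $\Mod K_m$. The ring $\End(G)$ acts on $Y$ in two ways: $f$ acts as $\iota F_\eps(f)\iota^{-1}$, or diagonally as $(f\oplus f,0,0)$. The difference lies in $\mathcal N_Y=\mathcal N\cap\End(Y)$, an ideal of square zero. Hence the subspace $\mathcal N_YW(Y)$ is stable under both actions, and they agree on it and on $W(Y)/\mathcal N_YW(Y)$. So $W(Y)$ has the same length for the two actions. The first length is $\ell_G(WF_\eps)$ and the second is twice the length of $W(X)$. This proves the claim.

Suppose that $I$ is a weak inverse. Let $U$ be the coherent functor given by a pp formula which defines a simple $\End(G)$-submodule of $G$. Then $UI$ is the restriction of a coherent functor on $\Mod K_m$, so $\ell_G(UIF_\eps)$ is even. But $UIF_\eps$ and $U$ have the same dimension on each finite-dimensional module. By \ref{lengths}, $\ell_G(UIF_\eps)=\ell_G(U)=1$, a contradiction.
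\end{proof}

The second obstruction is that null endomorphisms become sums of products.

\begin{lemma}\label{relation}
Let $\sigma=1$ and let $g\in\End(M)$ be null. Then $u=(e_{12},0,0)$ is an endomorphism of $F_\eps M$ which has square zero and commutes with $F_\eps\End(M)$. There is an endomorphism $w=(ge_{21},s,t)$ of $F_\eps M$ with
\[F_\eps(g)=uw+wu.\]
\end{lemma}
\begin{proof}
The assertions about $u$ follow from (\ref{morph}) and (\ref{comp}). Write $\gamma_ig=t_0\beta_i-\alpha_is_0$ and put $\delta=e_{11}-e_{22}$, $s=s_0\delta$ and $t=t_0\delta$. Since $e_{12}e_{21}-e_{21}e_{12}=\delta$, the triple $w$ satisfies (\ref{morph}). Since $e_{12}e_{21}+e_{21}e_{12}=1$ and $e_{12}\delta+\delta e_{12}=0$, formula (\ref{comp}) gives $uw+wu=(g\oplus g,0,0)$.
\end{proof}

\begin{proof}[Proof of \ref{natural}]
In view of \ref{criterion} and \ref{finite}, it remains to show that $S$ is semisimple if all representation embeddings with domain $\Mod S$ have inverses.

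Let $J=\rad\,S$ and let $\eps$ be the datum given by \ref{snake} for $V(M)=M/MJ$. It is finitely non-split, so $F_\eps$ has an inverse. This gives a ring homomorphism $\pi:\End(F_\eps S)\to\End(S_S)=S$ with $\pi F_\eps=1$.

Each $g\in J$ is null as an endomorphism of $S_S$. Take $u$ and $w$ as in \ref{relation}. Then $\pi(u)$ is central and nilpotent, so it lies in $J$. The endomorphisms of $F_\eps S$ whose first component lies in $\rad\,\End(S\oplus S)$ form a nilpotent ideal containing $w$. As $\pi$ is surjective, $\pi(w)\in J$. Hence $g=\pi(uw+wu)\in J^2$. So $J=J^2$ and $J=0$.
\end{proof}

\section{Wild does not reverse}\label{secwild}

In this section we show that, over any wild algebra, finitely many pp-pairs cut out a definable subcategory which contains a generic module but no nonzero finite-dimensional module.

\begin{lemma}\label{algebra}
There is a finitely presented $k$-algebra $\Lambda$ which has no nonzero finite-dimensional module and which admits a homomorphism to a division $k$-algebra $D$.
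\end{lemma}
\begin{proof}
Let $\Lambda$ be generated by $z$, $p^{\pm1}$, $q^{\pm1}$ and $(2z-1)^{-1}$, subject to
\[pzp^{-1}=z^2-z,\qquad qzq^{-1}=1-z.\]
Suppose that $\Sigma$ is the set of eigenvalues of $z$ on a nonzero finite-dimensional module. This finite nonempty set is mapped onto itself, hence bijectively, by $\lambda\mapsto\lambda^2-\lambda$ and by $\lambda\mapsto1-\lambda$. For $\lambda\in\Sigma$ we have $\lambda\neq1-\lambda$, since $2z-1$ is invertible. But the first map takes the same value at $\lambda$ and $1-\lambda$, a contradiction.

An algebraic closure $\Omega$ of $k(z)$ has $k$-automorphisms taking $z$ to $z^2-z$ and to $1-z$. So the free group on $p,q$ acts on $\Omega$. Free groups are orderable, and we take $D$ to be the division ring of twisted Mal'cev--Neumann series for this action \cite[\S14]{Lam}.
\end{proof}

Let $\Lambda$ be any algebra generated by elements $\lambda_1,\dots,\lambda_{r-1}$. The functor which sends $N$ to the representation $(N,N;1,\lambda_1,\dots,\lambda_{r-1})$ embeds $\Mod\Lambda$ fully and exactly in $\Mod K_r$. Write $\mathcal C_\Lambda$ for its essential image. This class is closed under direct sums, products and images of morphisms.

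\begin{theorem}\label{wildaxiom}
If $S$ is wild then there are a coherent functor $V$ and a generic $S$-module $G$ such that $V(G)=0$, while $V(M)\neq0$ for every nonzero $M\in\fmod S$.
\end{theorem}
\begin{proof}
Take $\Lambda$ and $D$ from \ref{algebra}. Let $N\in\mathcal C_\Lambda$ correspond to the right $\Lambda$-module $D$. Choose a representation embedding $E=-\otimes B:\Mod K_r\to\Mod S$, with right adjoint $E^*=\Hom_S(B,-)$. Both $N$ and $Y=EN$ are finite-dimensional over $D$, which acts on the left by endomorphisms. So both are endofinite.

We first show that $N$ is a direct summand of $Q=E^*Y$. By Nagase's result \cite[Proposition 2.3]{Nag}, each $M\in\fmod K_r$ is a summand of $E^*EM$. The unit of the adjunction is a split monomorphism at every module in the image of $E^*$, hence also at $M$. Both functors commute with direct limits, so the unit $N\to E^*EN$ is a direct limit of split monomorphisms and is therefore pure. It splits because $N$ is pure-injective.

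Let $Q'\subseteq Q$ be the sum of the images of all maps from objects of $\mathcal C_\Lambda$. Let $Q''\subseteq Q'$ be the intersection of the kernels of all maps from $Q'$ to objects of $\mathcal C_\Lambda$. Then $Q'/Q''$ is both a quotient and a submodule of objects of $\mathcal C_\Lambda$, so it belongs to $\mathcal C_\Lambda$. It is nonzero because $N$ is a summand of $Q$.

The submodules $Q'$ and $Q''$ are stable under $\End(Q)$, hence under $\End(Y)$. Also $Q$ is an $\End(Y)$-submodule of a finite power of $Y$. So the space at the first vertex of $Q'/Q''$ is a nonzero $\End(Y)$-subquotient of a power of $Y$ on which $\Lambda$ acts $\End(Y)$-linearly. Since $Y$ is endofinite, this space is $\phi(Y)/\psi(Y)$ for a pp-pair $\phi/\psi$, and the generators of $\Lambda$ act by pp-definable maps. Let $V_0(M)=0$ express that the same formulas make $\phi(M)/\psi(M)$ a $\Lambda$-module.

Choose an indecomposable summand $G$ of $Y$ on which $\phi/\psi$ is open. Then $V_0(G)=0$. Let $V_1$ be given by \ref{detect} for $G$ and $\phi/\psi$, and put $V=V_0\oplus V_1$. Then $V(G)=0$. If $M\neq0$ and $V(M)=0$, then $\phi(M)/\psi(M)$ is a nonzero $\Lambda$-module, so $M$ is infinite-dimensional. In particular $G$ is generic.
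\end{proof}

\begin{cor}\label{wildcase}
Theorem \ref{generic} holds when $S$ is wild.
\end{cor}
\begin{proof}
The datum which \ref{snake} attaches to the functor $V$ of \ref{wildaxiom} is finitely non-split and splits on $G$. Apply \ref{embed} and \ref{split}.
\end{proof}

\begin{cor}\label{identify}
For every wild algebra $R$ there are a representation embedding $F:\Mod K_4\to\Mod R$ and generic $K_4$-modules $G_0,G_1$ which are not elementarily equivalent but satisfy $FG_0\cong FG_1$.
\end{cor}
\begin{proof}
Take a finitely non-split datum $\eps$ over $K_3$ which splits on a generic module $G$, and regard it as a datum over $K_4\supset K_3$. It is still finitely non-split. Some arrow $a$ of $K_3$ acts nontrivially on $G$. Let $z$ be the fourth arrow, and let $\sigma$ be the involution of $K_4$ which fixes $K_3$ and sends $z$ to $a-z$.

Extend $G$ to $K_4$-modules $G_0$ and $G_1$ by letting $z$ act as $0$ and as $a$ respectively. These modules are generic, they are interchanged by $\sigma$, and the sentence $\forall v\,(vz=0)$ distinguishes them. By \ref{split}, both $F_\eps G_0$ and $F_\eps G_1$ are isomorphic to $\Phi(G_0,0)\oplus\Phi(G_1,0)$.
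\end{proof}

\begin{cor}
Let $k=\overline{\mathbb Q}$. There is no algorithm which, given $r$, $m$ and a finite-dimensional $(K_r,K_m)$-bimodule $B$ with rational structure constants, decides whether $-\otimes B$ is a representation embedding.
\end{cor}
\begin{proof}
Let $H$ be a finitely presented group with generators $h_i$. Obtain $\Lambda$ from $kH$ by adjoining generators $a_i$ and the relation $\sum_ia_i(h_i-1)=1$.

If $H$ has a nontrivial finite quotient, let $N$ be a nontrivial simple module for that quotient. Then $\sum_iN(h_i-1)=N$, so $N$ can be made a $\Lambda$-module. Conversely, a nonzero finite-dimensional $\Lambda$-module gives a nontrivial linear quotient of $H$, and finitely generated linear groups are residually finite. So $\Lambda$ has a nonzero finite-dimensional module exactly when $H$ has a nontrivial finite quotient.

From the presentation of $\Lambda$ we can write down a coherent functor $V$ whose zeros are the objects of $\mathcal C_\Lambda$. From $V$ we can compute the datum $\eps$ of \ref{snake} and the bimodule $F_\eps K_r$. By \ref{embed} and the first assertion of \ref{split}, $F_\eps$ is a representation embedding exactly when $H$ has no nontrivial finite quotient. Bridson and Wilton \cite{BW} proved that this property of $H$ is undecidable.
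\end{proof}

\section{Tame does not reverse}\label{sectame}

In this section $S$ is tame and of infinite representation type. We rely on the following result of Crawley-Boevey \cite[5.2, 5.4]{CBtame}. In his theorem, almost all indecomposables of each dimension arise from generic modules. So the existence of $G$ follows from the second Brauer--Thrall theorem \cite{Baut}, \cite{BonStd}.

\begin{theorem}\label{CB}
There are a generic $S$-module $G$, a localisation $\Gamma=k[x,f^{-1}]$ and a $(\Gamma,S)$-bimodule $C$ with the following properties. The $\Gamma$-module $C$ is free, of rank equal to the length of $G$ over $\End(G)$. There is an isomorphism $k(x)\otimes_\Gamma C\cong G$. On finite-dimensional modules, $-\otimes_\Gamma C$ preserves indecomposability and reflects isomorphism.
\end{theorem}

These properties persist if we localise $\Gamma$ further. After doing so, we can read off the parameter by pp formulas.

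\begin{lemma}\label{coordinate}
We may choose $\Gamma$ so that there are pp formulas $\phi(v)$ and $\rho(v,v')$ with the following property. For every $\Gamma$-module $N$, the set $\rho(N\otimes C)$ is the graph of a linear endomorphism $y$ of $\phi(N\otimes C)$, and $(\phi(N\otimes C),y)\cong(N,x)$.
\end{lemma}
\begin{proof}
The field $k(x)$ acts on $G$ by endomorphisms, and the dimension of $G$ over $k(x)$ equals its length over $\End(G)$. So a simple $\End(G)$-submodule $\phi(G)$ is one-dimensional over $k(x)$. The residue division ring of $\End(G)$ is therefore $k(x)$. Hence multiplication by $x$ on $\phi(G)$ is $\End(G)$-linear, and its graph is $\rho(G)$ for a pp formula $\rho$.

Let $\chi$ be a pp formula in $n$ variables. Then $\chi(N\otimes C)$ is a projection of the kernel of $N\otimes A$, where $A$ is a map between free $\Gamma$-modules of finite rank. After inverting one further polynomial we may suppose that the cokernel of $A$ and $C^n/\chi(C)$ are free. Then $\chi(C)$ is a $\Gamma$-summand of $C^n$ and $\chi(N\otimes C)=N\otimes\chi(C)$ for every $N$.

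Do this for $\phi$ and $\rho$. Taking $N=k(x)$, we see that $\phi(C)$ has rank one. We also see that $\rho(C)$ and the graph of $x$ on $\phi(C)$ are summands of $C^2$ with the same span over $k(x)$, so they are equal. The lemma follows.
\end{proof}

\begin{proposition}\label{charzero}
If ${\rm char}\,k=0$ then there is a finitely non-split extension datum over $S$ which splits on $G$.
\end{proposition}
\begin{proof}
By \ref{coordinate} and \ref{detect}, there is a coherent functor $V$ with $V(G)=0$ and with the following property. If $M\neq0$ and $V(M)=0$, then $\phi(M)\neq0$ and $\rho(M)$ is the graph of an injective endomorphism $y$ of $\phi(M)$. Let $\eps_1$ be the datum attached to $V$ by \ref{snake}.

Write $\rho(v,v')$ as $\exists\overline w\,(v,v',\overline w)A=0$, and define a pencil of matrices by
\[\pi_1(v,v',\overline w)=(v',0),\qquad\pi_2(v,v',\overline w)=\bigl(v,\ (v,v',\overline w)A\bigr).\]
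Suppose that $V(M)=0$ and let $\lambda\in k^\times$. Projection onto the coordinate $v$ gives an exact sequence
\begin{equation}\label{jump}
0\to\{\overline w:(0,0,\overline w)A=0\}\to\ker(\pi_1-\lambda\pi_2)\to\ker(y-\lambda)\to0,
\end{equation}
whose first term does not depend on $\lambda$.

Let $\eps_2$ be the datum with $\alpha_i=\beta_i=\pi_i$, $\gamma_1=\pi_1$ and $\gamma_2=0$. It splits on $M$ exactly when there are $k$-linear maps $s,t$ with
\begin{equation}\label{euler}
t\pi_1-\pi_1s=\pi_1,\qquad t\pi_2=\pi_2s.
\end{equation}
These equations are soluble for a direct sum of pencils exactly when they are soluble for each summand. We show that $\eps_1\oplus\eps_2$ is as required, using Kronecker's classification of pencils.

Suppose that $M\in\fmod S$ is nonzero and that $\eps_1$ splits on $M$, so that $V(M)=0$. Then $y$ has an eigenvalue $\lambda\neq0$. By (\ref{jump}), the kernel of $\pi_1-\lambda\pi_2$ has more than the generic dimension. So the pencil has a nonzero summand on which $\pi_2=1$ and $\pi_1$ is invertible. On that summand (\ref{euler}) would give $s-\pi_1s\pi_1^{-1}=1$. Taking traces, this is impossible in characteristic $0$. So $\eps_1\oplus\eps_2$ is finitely non-split.

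On $G$ the pencil is finite-dimensional over $k(x)$, and $y=x$ has no eigenvalue in $k$. By (\ref{jump}), the dimension of $\ker(\pi_1-\lambda\pi_2)$ over $k(x)$ is the same for all $\lambda\in k^\times$. Decompose the pencil over $k(x)$. Each indecomposable summand is then of one of two kinds.

In the first kind the summand is preprojective or preinjective, or one of its two maps is the identity and the other is nilpotent. Such a pencil can be graded so that $\pi_1$ has degree $1$ and $\pi_2$ has degree $0$. Multiplication by the degree solves (\ref{euler}).

In the second kind $\pi_2=1$, and $z=\pi_1$ has no eigenvalue in $k$. Every nonzero polynomial in $k[z]$ then acts invertibly, so the underlying space is a vector space over $k(z)$. Choose a $k(z)$-basis and let $s=t$ act on coordinates as $z\,d/dz$. This solves (\ref{euler}).

Hence $\eps_2$, like $\eps_1$, splits on $G$.
\end{proof}

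\begin{proof}[Proof of \ref{generic}]
By Drozd's theorem \cite{Droz}, $S$ is either wild or tame. The wild case is \ref{wildcase}. In the tame case apply \ref{embed} and \ref{split} to the datum of \ref{charzero}.
\end{proof}

The trace argument above is not available in positive characteristic. The next proof uses the second obstruction instead, and works in every characteristic.

\begin{theorem}\label{tube}
There is a finitely non-split extension datum $\eps$ over $S$ such that $F_\eps$ has no weak inverse.
\end{theorem}
\begin{proof}
Take $\Gamma,C,\phi,\rho$ as in \ref{coordinate}. After translating $x$ we may suppose that $f(0)\neq0$. Put $J_n=\Gamma/(x^n)$ and $M_n=J_n\otimes C$. The modules $M_n$ are indecomposable and pairwise non-isomorphic. Let $V$ be given by \ref{filter} for $X=M_1$, and let $\eps$ be the datum attached to $V$ by \ref{snake}. It is finitely non-split.

Write $\xi$ for the endomorphism of $N\otimes C$ given by multiplication by $x$. On $M_n$ the map $\xi^{n-1}$ factors through $M_1$, so it is null for $n\geq2$.

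Suppose that $I$ is a weak inverse of $F_\eps$ and put $H=IF_\eps$. If $N$ is a finite-dimensional $\Gamma$-module then $H(N\otimes C)\cong N\otimes C$. So $\rho$ defines an endomorphism $y$ of $Q(N)=\phi(H(N\otimes C))$, and $(Q(N),y)\cong(N,x)$. Homomorphisms preserve pp formulas, so applying $I$ and restricting to $Q(J_n)$ gives a ring homomorphism
\[\pi:\End(F_\eps M_n)\to\End_{k[y]}(Q(J_n))=k[y]/(y^n).\]

\medskip
\noindent\textbf{Claim}: for all large $n$, the element $\pi(F_\eps\xi)$ is $y$ times a unit.

For an arbitrary $\Gamma$-module $N$, let $Z(N)$ be the image of
\[\rho(H(N\otimes C))\to H(N\otimes C),\qquad(v,v')\mapsto v'-H(\xi)v.\]
This is a natural transformation between coherent functors on $\Mod\Gamma$, so $Z$ is coherent. If $N$ is finite-dimensional then $Z(N)$ is the image of the endomorphism $y-H(\xi)$ of $Q(N)$. For a simple module $N=\Gamma/(x-\mu)$, both $y$ and $H(\xi)$ act as the scalar $\mu$, so $Z(N)=0$.

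Let $P$ be a finitely generated $\Gamma$-module of rank $e$. Then $\dim(P,\Gamma/(x-\mu))=e$ for almost all $\mu$, and $\dim(P,J_n)-ne$ is bounded as $n$ varies. Apply this to the three modules in a sequence (\ref{res}) for $Z$. The alternating sum of their ranks is $0$, so $\dim Z(J_n)$ is at most a constant $c$. Thus multiplication by $y-\pi(F_\eps\xi)$ on $k[y]/(y^n)$ has rank at most $c$. For $n\geq c+2$ this element therefore lies in $(y^2)$, which proves the claim.

\medskip
Choose $n=2r+1$ large, and apply \ref{relation} to $g=\xi^{n-1}$. We obtain $u$ and $w$ with $F_\eps(\xi)^{n-1}=uw+wu$. Every element of square zero in $k[y]/(y^n)$ lies in $(y^{r+1})$. In particular $\pi(u)\in(y^{r+1})$.

Since $g\xi=0$, the endomorphism $wF_\eps(\xi)$ lies in $\mathcal N$ and so has square zero. By the claim $\pi(w)y\in(y^{r+1})$, and hence $\pi(w)\in(y^r)$. It follows that
\[\pi(F_\eps\xi)^{n-1}=\pi(uw+wu)\in(y^{2r+1})=0.\]
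But, by the claim, the left side is a unit times $y^{n-1}\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{main}]
That (a) implies (b) is \ref{finite}, and (b) clearly implies (c). Suppose that $S$ has infinite representation type. By \ref{wildcase} if $S$ is wild, and by \ref{embed} and \ref{tube} if $S$ is tame, some representation embedding with domain $\Mod S$ has no weak inverse. As explained after \ref{embed}, its target can be taken to be $\Mod R$ for any wild algebra $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adel} M. Adelman, Abelian categories over additive ones, J. Pure Appl. Algebra, 3 (1973), 103--117.

\bibitem{Baut} R. Bautista, On algebras of strongly unbounded representation type, Comment. Math. Helv., 60 (1985), 392--399.

\bibitem{BonStd} K. Bongartz, Indecomposables are standard, Comment. Math. Helv., 60 (1985), 400--410.

\bibitem{BonAus} K. Bongartz, A generalization of a theorem of M. Auslander, Bull. London Math. Soc., 21 (1989), 255--256.

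\bibitem{BW} M. R. Bridson and H. Wilton, The triviality problem for profinite completions, Invent. Math., 202 (2015), 839--874.

\bibitem{CBtame} W. Crawley-Boevey, Tame algebras and generic modules, Proc. London Math. Soc. (3), 63 (1991), 241--265.

\bibitem{CBendo} W. Crawley-Boevey, Modules of finite length over their endomorphism rings, in Representations of Algebras and Related Topics, London Math. Soc. Lect. Note Ser., Vol. 168, Cambridge University Press, 1992, 127--184.

\bibitem{Droz} Yu. A. Drozd, Tame and wild matrix problems, in Representation Theory II, Lecture Notes in Math., Vol. 832, Springer, 1980, 242--258.

\bibitem{GP} L. Gregory and M. Prest, Representation embeddings, interpretation functors and controlled wild algebras, J. London Math. Soc. (2), 94 (2016), 747--766. Numbering follows arXiv:1411.3221.

\bibitem{Han} Y. Han, Controlled wild algebras, Proc. London Math. Soc. (3), 83 (2001), 279--298.

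\bibitem{Lam} T. Y. Lam, A First Course in Noncommutative Rings, 2nd ed., Graduate Texts in Math., Vol. 131, Springer, 2001.

\bibitem{Nag} H. Nagase, Non-strictly wild algebras, J. London Math. Soc. (2), 67 (2003), 57--72.

\bibitem{PreBk} M. Prest, Model Theory and Modules, London Math. Soc. Lect. Note Ser., Vol. 130, Cambridge University Press, 1988.

\bibitem{PreRepn} M. Prest, Representation embeddings and the Ziegler spectrum, J. Pure Appl. Algebra, 113 (1996), 315--323.

\bibitem{PreNBK} M. Prest, Purity, Spectra and Localisation, Encyclopedia of Mathematics and its Applications, Vol. 121, Cambridge University Press, 2009.

\bibitem{PreMAMS} M. Prest, Definable additive categories: purity and model theory, Mem. Amer. Math. Soc., Vol. 210, 2011.

\bibitem{RT} C. M. Ringel and H. Tachikawa, QF-3 rings, J. Reine Angew. Math., 272 (1975), 49--72.

\bibitem{SiSk3} D. Simson and A. Skowro\'nski, Elements of the Representation Theory of Associative Algebras 3: Representation-Infinite Tilted Algebras, Cambridge University Press, 2007.

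\end{thebibliography}
\end{document}
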